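\documentclass[a4paper,10pt,twoside,notitlepage]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[H\"older stability for fractional semilinear equations]{Monotonicity-based inversion of fractional semilinear elliptic equations with large data: H\"older stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

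\begin{document}

\begin{abstract}
We study the Calder\'on problem for fractional semilinear elliptic equations with a polynomial nonlinearity whose coefficients are nonnegative and whose leading coefficient is positive. We prove that exterior data of large amplitude remove the exponential instability of the fractional Calder\'on problem. A fixed finite-dimensional family of data, supported in an arbitrarily small exterior set, determines with H\"older stability all coefficients of the nonlinearity, including the linear potential, together with an anisotropic interaction kernel in the interior. For $(-\Delta)^su+qu^m=0$ we obtain a pointwise reconstruction formula, H\"older exponents arbitrarily close to one, and Lipschitz stability with finitely many measurements and a constant that is polynomial in the resolution. With bounded amplitudes, the same family gives logarithmic stability at best. The proofs use neither unique continuation nor Runge approximation, and they apply in every dimension and for all $0<s<1$.
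\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Sec 1}

In this article we show that a power type nonlinearity turns the fractional Calder\'on problem, which is exponentially unstable for linear equations, into a H\"older stable problem. We first describe the setting. Let $\Omega\subset\R^n$, $n\geq1$, be a bounded Lipschitz domain, let $0<s<1$, and let $m\geq2$ be an integer. Our model is
\begin{equation}\label{model}
\begin{cases}
(-\Delta)^su+qu^m=0&\text{in }\Omega,\\
u=f&\text{in }\Omega_e:=\R^n\setminus\overline\Omega .
\end{cases}
\end{equation}
More generally, we consider
\begin{equation}\label{main equation}
\begin{cases}
L_\sigma u+a(x,u)=0&\text{in }\Omega,\\
u=f&\text{in }\Omega_e,
\end{cases}
\qquad a(x,t)=\sum_{j=1}^mq_j(x)t^j,
\end{equation}
where
\[
L_\sigma u(x)=c_{n,s}\,\mathrm{P.V.}\int_{\R^n}\sigma(x,y)\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy
\]
and $c_{n,s}$ is the constant for which $L_1=(-\Delta)^s$. The stationary fractional Gross--Pitaevskii equation for real $u$ is the case $\sigma=1$, $a=q_1u+q_3u^3$. Fix $A\geq2$. We call measurable coefficients $(\sigma,q_1,\dots,q_m)$ \emph{admissible} if $\sigma(x,y)=\sigma(y,x)$ and
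\[
A^{-1}\leq\sigma\leq A,\qquad \sigma=1\text{ outside }\Omega\times\Omega,\qquad 0\leq q_j\leq A,\qquad q_m\geq A^{-1}.
\]

The measurements take place in an arbitrary nonempty open set $W\subset\Omega_e$. An exterior datum $f\in C_c^\infty(W)$ acts on $\Omega$ through the function
\[
g_f(x)=c_{n,s}\int_W\frac{f(y)}{|x-y|^{n+2s}}\,dy,\qquad x\in\Omega .
\]
If $g_f\geq0$, then \eqref{main equation} has exactly one bounded solution $u_f$ that is nonnegative in $\Omega$, however large $f$ is (Proposition \ref{Prop: well-posed}). The exterior \emph{Dirichlet-to-Neumann} (DN) map is $\Lambda f=(-\Delta)^su_f|_W$. From each experiment we keep only the number
\[
N(f):=\langle(-\Delta)^sf-\Lambda f,f\rangle .
\]

The fractional Calder\'on problem goes back to Ghosh--Salo--Uhlmann \cite{GSU20}, who recovered the potential of the linear equation $(-\Delta)^su+qu=0$ from partial exterior data. See \cite{GRSU20,HL26} for further reductions of the data, and \cite{CGR22,Lin26} for other kernels. The theory rests on unique continuation and Runge approximation, and both are severely ill-posed. R\"uland and Salo proved a logarithmic stability estimate \cite{RS20} and showed, in the spirit of Mandache \cite{Man01}, that a logarithmic modulus cannot be avoided \cite{RS18}. The same is true for the fractional conductivity equation \cite{CRTZ24}. Finite-dimensional classes of potentials enjoy Lipschitz stability \cite{RSi19,HL20}, but exponential instability makes the constants deteriorate rapidly with the dimension; compare \cite{Ron06}.

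Uniqueness for fractional semilinear equations was established in \cite{LL19,LL22,KW23,CLY25}. Our starting point is the work of Lin \cite{Lin22} on \eqref{model}. It applies the monotonicity method \cite{TR02,HU13,HL19,HL20} to the $m$-th derivative of the DN map at zero. This yields if-and-only-if monotonicity relations, a reconstruction of $q$, and Lipschitz stability on finite-dimensional classes with an unspecified constant. As pointed out in \cite{Lin22}, the restriction to small data rules out localized potentials for the nonlinear equation itself. Large nonnegative data are allowed in the recent numerical method \cite{DRR26}, where the inversion again passes through unique continuation. To our knowledge, no estimate of H\"older type is known for \eqref{model} on a class defined only by finitely many derivative bounds.

Let us introduce the data and the tests that we use. In Lemma \ref{Lem: probes} we construct a space $X\subset C_c^\infty(W)$ of dimension $\binom{n+4}{4}$, spanned by derivatives of a single bump function. It does not depend on the unknown coefficients. It contains explicit elements $f_*$ and $f_z$, $z\in\overline\Omega$, with
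\[
g_{f_*}(x)\asymp1,\qquad g_{f_z}(x)\asymp|x-z|^2\qquad\text{for }x\in\Omega .
\]
We equip $X$ with the norm $\norm{\cdot}$ of $H^s(\R^n)$, and set $X_+=\{f\in X:\ g_f\geq0\text{ in }\Omega\}$. Let $k=n+4$. For a function $F$ on $X_+$, $z\in\overline\Omega$ and $0<r\leq1$, consider the finite difference
\[
D_{z,r}F:=\sum_{i=0}^k(-1)^{k-i}\binom ki F\big(f_z+(i+1)r^2f_*\big).
\]
For an amplitude $U\geq1$, the \emph{test} at the point $z$ and the scale $r$ is
\begin{equation}\label{test}
T^U_{z,r}:=\frac{D_{z,r}\big[f\mapsto U^{-m-1}N(U^mf)\big]}{D_{z,r}\big[f\mapsto\int_\Omega g_f^{1+1/m}\,dx\big]} .
\end{equation}
The denominator is known and nonzero, so a test requires $n+5$ scalar measurements.

Objects attached to a second set of admissible coefficients carry a tilde. Our first result concerns the leading coefficient. The other coefficients are unknown and merely measurable.

\begin{thm}[Reconstruction and if-and-only-if monotonicity]\label{Thm: reconstruction}
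For admissible coefficients, the limit $T_{z,r}=\lim_{U\to\infty}T^U_{z,r}$ exists, and
\[
q_m(z)=\lim_{r\to0}\,(T_{z,r})^{-m}\qquad\text{for a.e. }z\in\Omega .
\]
Moreover, $q_m\geq\wt q_m$ a.e. in $\Omega$ if and only if $T_{z,r}\leq\wt T_{z,r}$ for all $z\in\Omega$ and $0<r\leq1$.
\end{thm}

To measure the distance between two DN maps we use, for $1\leq\lambda\leq\infty$,
\[
\eps_\lambda:=\sup\left\{\frac{|\langle\Lambda f-\wt\Lambda f,f\rangle|}{\norm f^2}:\ f\in X_+,\ 0<\norm f\leq\lambda\right\}.
\]
This is a relative error. For linear DN maps it is at most the operator norm of $\Lambda-\wt\Lambda$. Throughout the paper, constants depend only on $n,s,m,\Omega,W,A$ and, where these occur, on $\Omega'$ and $\ell$. The following is our main result.

\begin{thm}[H\"older stability for all coefficients]\label{Thm: Holder}
Let $\Omega'\Subset\Omega$ be open. Consider two sets of admissible coefficients such that $\sigma,\wt\sigma$ are bounded by $A$ in $C^2(\R^{2n})$ and $q_j,\wt q_j$ are bounded by $A$ in $C^3(\overline\Omega)$. Suppose that $\sigma=\wt\sigma$ outside $\Omega'\times\Omega'$ and $q_j=\wt q_j$ outside $\Omega'$. There are $C,\theta>0$ such that, for all $1\leq\lambda\leq\infty$,
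\[
\norm{\sigma-\wt\sigma}_{L^\infty(\Omega\times\Omega)}+\sum_{j=1}^m\norm{q_j-\wt q_j}_{L^\infty(\Omega)}\leq C\big(\eps_\lambda+\lambda^{-1}\big)^\theta .
\]
In particular, the left-hand side is at most $C\eps_\infty^\theta$.
\end{thm}

Thus the linear potential $q_1$, which is only logarithmically stable when $q_2=\dots=q_m=0$, becomes H\"older stable in the presence of the nonlinearity. So does the principal coefficient $\sigma$, a function of $2n$ variables with no prescribed structure.

For the model \eqref{model} the exponent is explicit, it tends to one with the smoothness, and nothing is assumed about $q-\wt q$ near the boundary. Set
\[
\kappa:=3m^2(m+1)(n+4).
\]

\begin{thm}[Almost Lipschitz stability]\label{Thm: almost Lipschitz}
Let $\ell\in\N$, and let $q,\wt q\geq A^{-1}$ be bounded by $A$ in $W^{\ell,\infty}(\Omega)$. Then the DN maps of \eqref{model} satisfy, for all $1\leq\lambda\leq\infty$,
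\[
\norm{q-\wt q}_{L^\infty(\Omega)}\leq C\big(\eps_\lambda^{\ell/(\ell+\kappa)}+\lambda^{-\ell/\kappa}\big).
\]
\end{thm}

We turn to finitely many measurements. Let $0<h\leq1$, and let $Q_1,\dots,Q_M$ be a measurable partition of $\Omega$. Assume that each $Q_i$ contains a ball $B(z_i,h)$ and that the perimeters of the $Q_i$ add up to at most $A/h$. For a regular grid, $M\asymp h^{-n}$. Let $\mathcal Q$ be the set of functions $q:\Omega\to[A^{-1},A]$ that are constant on each $Q_i$. We identify $q\in\mathcal Q$ with the vector $\rho=q^{-1/m}$ in the box $[A^{-1/m},A^{1/m}]^M$, and let $P$ be the coordinatewise projection onto this box.

\begin{thm}[Lipschitz stability with finitely many measurements]\label{Thm: finite}
There are $r$ and $U$, depending on $h$ but not on $q$, such that the $(n+5)M$ data $f_\nu$ entering the tests $\mathcal T(\rho):=(T^U_{z_i,r})_{i=1}^M$ for \eqref{model} satisfy $\norm{f_\nu}\leq Ch^{-\kappa}$ and
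\[
\norm{q-\wt q}_{L^\infty(\Omega)}\leq Ch^{-\kappa}\max_\nu\frac{|\langle\Lambda f_\nu-\wt\Lambda f_\nu,f_\nu\rangle|}{\norm{f_\nu}^2}\qquad\text{for all }q,\wt q\in\mathcal Q .
\]
Moreover, for any $Y\in\R^M$ and any $\rho_0$ in the box, the iteration $\rho_{j+1}=P(\rho_j+Y-\mathcal T(\rho_j))$ satisfies
\[
\norm{\rho_j-\rho}_\infty\leq2^{-j}\norm{\rho_0-\rho}_\infty+2\norm{Y-\mathcal T(\rho)}_\infty\qquad\text{for every $\rho$ in the box}.
\]
\end{thm}

The last theorem shows that the dependence on $\lambda$ in Theorems \ref{Thm: Holder} and \ref{Thm: almost Lipschitz} is of the correct type. For bounded amplitudes the stability is logarithmic at best, and a H\"older rate requires amplitudes that grow like a power of the inverse error.

\begin{thm}[Large amplitudes are necessary]\label{Thm: instability}
Let $\ell\in\N$, $1\leq\lambda<\infty$ and $0<\epsilon\leq1/2$. There are $q,\wt q\in1+C_c^\infty(\Omega)$ with $\norm{q-1}_{C^\ell},\norm{\wt q-1}_{C^\ell}\leq1/2$ such that the DN maps of \eqref{model} satisfy
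\[
\eps_\lambda\leq\epsilon\qquad\text{and}\qquad\norm{q-\wt q}_{L^\infty(\Omega)}\geq c\big(\lambda\log(1/\epsilon)\big)^{-3\ell\dim X/n}.
\]
\end{thm}

\begin{rmk}
Three comments are in order.
\begin{itemize}
\item[(a)] No H\"older estimate holds for the derivative of the DN map used in \cite{Lin22}. That derivative is the form $m!\int_\Omega qv_1^mv_2\,dx$ with $s$-harmonic $v_1,v_2$, and these are smooth in the interior. A perturbation $j^{-\ell}\chi(x)\cos(jx_1)$, $\chi\in C_c^\infty(\Omega)$, therefore changes it by less than any power of $1/j$.
\item[(b)] Theorems \ref{Thm: reconstruction} and \ref{Thm: Holder} persist for certain kernels for which unique continuation fails and the linear problem has no uniqueness; see Remark \ref{Rmk: kernels}.
\item[(c)] Our method needs $q_m\geq A^{-1}$. We do not treat leading coefficients that vanish or change sign, which are allowed in \cite{Lin22}. We have not optimized the exponents.
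\end{itemize}
\end{rmk}

The idea of the proofs is as follows. For the datum $U^mf$ with $U$ large, the equation is nearly algebraic, and its solution is close to $U(g_f/q_m)^{1/m}$. The $m$-th root is singular where $g_f$ vanishes, and the datum $f_z$ places an isolated zero at $z$. A finite difference of high order isolates this singularity and produces a bump of one sign and of width $r$. It plays the role of the localized potentials of \cite{Geb08,HL19}, at a cost that is only polynomial in $1/r$. Monotonicity relations then give access to the lower order coefficients, and data with two zeros give access to the kernel. The mechanism is nonlocal: when $s=1$, the Keller--Osserman bound prevents the solution from becoming large in the interior.

Some ingredients have precedents. Large amplitude limits were used to prove uniqueness for nonlocal porous medium equations in \cite{Li23,LZ23}. Monotonicity for the DN map averaged along rays appears in \cite{CFPPT21}. The shift $u\mapsto u+d$ in Section \ref{Sec 3} is modeled on the gauge of local semilinear equations \cite{Sun10,LiL24}. The possibility of prescribing jets from the exterior goes back to \cite{DSV17}, and the interpolation argument for Theorem \ref{Thm: almost Lipschitz} is in the spirit of \cite{SU09}. For wave equations, H\"older stability through nonlinear interaction was proved in \cite{LLPT22}.

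The rest of the paper is arranged as follows. Section \ref{Sec 2} treats the forward problem and its large amplitude limit. Section \ref{Sec 3} contains the monotonicity relations and the localized potentials. Theorems \ref{Thm: reconstruction} and \ref{Thm: Holder} are proved in Section \ref{Sec 4}, Theorems \ref{Thm: almost Lipschitz} and \ref{Thm: finite} in Section \ref{Sec 5}, and Theorem \ref{Thm: instability} in Appendix \ref{Appendix}.

\section{Preliminaries}\label{Sec 2}

\subsection{Function spaces}
Integrals are over $\Omega$ or $\Omega\times\Omega$ unless stated otherwise, and $\norm\cdot_\infty$ is the supremum norm. Let $H$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$. As $\Omega$ is Lipschitz, $H$ consists of the functions in $H^s(\R^n)$ that vanish a.e. outside $\Omega$; see \cite[Chapter 3]{McL00}. The form of $L_\sigma$ is
\[
\E(u,v)=\frac{c_{n,s}}2\iint_{\R^{2n}}\sigma(x,y)\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+2s}}\,dx\,dy .
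\]
By the fractional Poincar\'e inequality, $\E(v,v)^{1/2}$ is an equivalent norm on $H$.

We use the following standard properties of bounded Lipschitz domains. We have $|\Omega\cap B(z,r)|\geq cr^n$ for $z\in\overline\Omega$ and $0<r\leq1$. The set $\{x\in\Omega:\dist(x,\p\Omega)\leq\eta\}$ has measure at most $C\eta$. Functions in $W^{1,\infty}(\Omega)$ are Lipschitz, and
\begin{equation}\label{interpolation}
\norm{\nabla u}_\infty\leq C\norm u_\infty^{1-1/\ell}\norm u_{W^{\ell,\infty}}^{1/\ell}.
\end{equation}
For a fixed open set $\Omega'\Subset\Omega$ we write
\[
[u]^2=\iint_{\Omega'\times\Omega'}\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dx\,dy .
\]
The bound $|u(x)-u(y)|\leq C\min\{\norm u_\infty,\norm u_{W^{1,\infty}}|x-y|\}$ gives
\begin{equation}\label{seminorm}
[u]\leq C\norm u_\infty^{1-s}\norm u_{W^{1,\infty}}^s .
\end{equation}

\subsection{The exterior Dirichlet problem}
For $f\in C_c^\infty(W)$ and $\phi\in H$, we have $\E(f,\phi)=-\int g_f\phi$. Hence $u=f+v$ with $v\in H\cap L^\infty$ is a weak solution of \eqref{main equation} precisely when
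\begin{equation}\label{weak}
\E(v,\phi)+\int a(x,v)\phi=\int g_f\phi\qquad\text{for all }\phi\in H .
\end{equation}
Let $F(x,t)=\int_0^ta(x,\tau)\,d\tau$, and define
\[
I_f(v)=\int g_fv-\frac12\E(v,v)-\int F(x,|v|),\qquad J(f)=\sup_{v\in H}I_f(v).
\]

\begin{prop}[Well-posedness]\label{Prop: well-posed}
Let the coefficients be admissible and $g_f\geq0$ in $\Omega$. Then \eqref{weak} has a unique nonnegative solution $v_f\in H\cap L^\infty$. It maximizes $I_f$ and satisfies $v_f\leq(A\norm{g_f}_\infty)^{1/m}$. Furthermore,
\begin{equation}\label{N and J}
N(f)=\int g_fv_f,\qquad J(f)=\int_0^1N(tf)\,\frac{dt}t,\qquad0\leq J(f)\leq N(f).
\end{equation}
\end{prop}

\begin{proof}
The functional $-I_f:H\to\R\cup\{+\infty\}$ is strictly convex, coercive and lower semicontinuous, so $I_f$ has a unique maximizer $v_f$. Let $t_0=(A\norm{g_f}_\infty)^{1/m}$. The function $t\mapsto g_ft-F(x,|t|)$ is nondecreasing for $t\leq0$ and nonincreasing for $t\geq t_0$. Truncation to $[0,t_0]$ does not increase $\E(v,v)$, and hence does not decrease $I_f$. Thus $0\leq v_f\leq t_0$. Variations in bounded directions give \eqref{weak} for bounded $\phi$, and then for all $\phi\in H$ by density. Uniqueness holds because $a(x,\cdot)$ is increasing on $[0,\infty)$.

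Since $\sigma=1$ outside $\Omega\times\Omega$, we have $\langle\Lambda f,f\rangle=\langle(-\Delta)^sf,f\rangle-\int g_fv_f$, which is the first identity. The function $t\mapsto J(tf)$ is a supremum of affine functions and vanishes at $0$. The number $\int g_fv_{tf}=N(tf)/t$ is a subgradient at $t>0$, and the second identity follows. Finally, $0=I_f(0)\leq I_f(v_f)\leq\int g_fv_f$.
\end{proof}

\subsection{Large amplitudes}
Let $\B$ be a bounded subset of $X_+$, to be fixed in Section \ref{Sec 3}. The functions $g_f$, $f\in\B$, are smooth and bounded in $W^{1,\infty}(\Omega)$. For $f\in\B$ and $U\geq1$ we put
\[
G=g_f,\qquad\rho=q_m^{-1/m},\qquad w=U^{-1}v_{U^mf},\qquad w_0=\rho\,G^{1/m},
\]
and we extend $q_m$, $\rho$ and $w_0$ by zero outside $\Omega$. With $a_U(x,t)=\sum_jq_j(x)U^{j-m}t^j$, we have
\begin{equation}\label{rescaled}
U^{1-m}\E(w,\phi)+\int a_U(x,w)\phi=\int G\phi\qquad\text{for all }\phi\in H .
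\end{equation}
Moreover, Proposition \ref{Prop: well-posed} gives
\begin{equation}\label{rescaled N}
0\leq w\leq C,\qquad U^{-m-1}N(U^mf)=\int Gw .
\end{equation}
We quantify the regularity of $q_m$ by a number $R\geq1$ such that
\begin{equation}\label{BV}
\norm{q_m(\cdot+y)-q_m}_{L^1(\R^n)}\leq R|y|\qquad\text{for all }y\in\R^n .
\end{equation}
One can take $R=C$ if $\norm{q_m}_{W^{1,\infty}(\Omega)}\leq A$. Set
\[
\gamma=\frac1{3m(m+1)},\qquad\gamma_1=\frac{(1-s)\gamma}2 .
\]

\begin{lem}[The large amplitude limit]\label{Lem: limit}
Let the coefficients be admissible and $f\in\B$.
\begin{itemize}
\item[(a)] $w\to w_0$ in $L^2(\Omega)$ as $U\to\infty$.
\item[(b)] If \eqref{BV} holds, then
\[
\norm{w-w_0}_{L^2}+\big(U^{1-m}\E(w,w)\big)^{1/2}\leq CRU^{-\gamma}.
\]
\item[(c)] If all $q_j$ are bounded by $A$ in $C^1(\overline\Omega)$ and $G\geq\mu$ in $\Omega$, where $0<\mu\leq1$, then
\[
[w-w_0]\leq C\mu^{1-m}U^{-\gamma_1},\qquad\norm{w_0}_{W^{1,\infty}(\Omega)}\leq C\mu^{1-m}.
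\]
\end{itemize}
\end{lem}

\begin{proof}
We have $G=q_mw_0^m$. Therefore $w$ minimizes, among nonnegative $\phi\in H$, the functional
\[
\frac{U^{1-m}}2\E(\phi,\phi)+\int q_m\int_{w_0}^{\phi}(t^m-w_0^m)\,dt\,dx+\sum_{j<m}\frac{U^{j-m}}{j+1}\int q_j\phi^{j+1}.
\]
Since $|t^m-w_0^m|\geq|t-w_0|^m$ for $t\geq0$, the inner integral is at least $|\phi-w_0|^{m+1}/(m+1)$. For bounded $\phi$ it is at most $C|\phi-w_0|$.

Let $\eta=U^{-1/3}$. We choose for $\phi$ the mollification, at scale $\eta$, of the restriction of $w_0$ to $\{x\in\Omega:\dist(x,\p\Omega)>2\eta\}$. Then $\phi\in C_c^\infty(\Omega)$, $0\leq\phi\leq C$ and $\E(\phi,\phi)\leq C\eta^{-2}$. Comparing $w$ with $\phi$, we obtain
\begin{equation}\label{comparison}
\norm{w-w_0}_{L^{m+1}}^{m+1}+U^{1-m}\E(w,w)\leq C\Big(U^{-1/3}+\sup_{|y|\leq\eta}\norm{w_0(\cdot+y)-w_0}_{L^1(\R^n)}\Big).
\end{equation}
Continuity of translations in $L^1$ gives (a). Now assume \eqref{BV}. Then $\rho$ satisfies \eqref{BV} with the constant $CR$, and $G^{1/m}$ is H\"older continuous with exponent $1/m$. The right-hand side of \eqref{comparison} is thus at most $CRU^{-1/(3m)}$, and (b) follows.

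For (c), let $\overline w(x)\geq0$ solve $a_U(x,\overline w)=G$. Then $c\mu\leq\overline w\leq w_0\leq C$, and $\p_ta_U(x,\overline w)\geq c\mu^{m-1}$. By implicit differentiation, $|\nabla\overline w|\leq C\mu^{1-m}$. The same bound holds for $\nabla w_0$. Also, $(w_0-\overline w)^m\leq w_0^m-\overline w^m\leq C/U$. By \eqref{seminorm}, it suffices to prove the asserted bound for $[w-\overline w]$.

Choose $\chi,\chi_1\in C_c^\infty(\Omega)$ with $\chi=1$ on $\Omega'$ and $\chi_1=1$ on $S=\supp\chi$. Put $w_1=\chi_1\overline w$ and $\zeta=w-w_1\in H$. Then $\zeta$ is bounded, and $\norm\zeta_{L^1(S)}\leq CU^{-\gamma}$ by (b). Test \eqref{rescaled} with $\chi^2\zeta$. Since $G=a_U(x,w_1)$ on $S$ and $a_U$ is increasing in $t\geq0$, we get $\E(w,\chi^2\zeta)\leq0$. Let $Z=\E(\chi\zeta,\chi\zeta)$. The identity
\[
(\chi\zeta(x)-\chi\zeta(y))^2=(\zeta(x)-\zeta(y))(\chi^2\zeta(x)-\chi^2\zeta(y))+\zeta(x)\zeta(y)(\chi(x)-\chi(y))^2
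\]
then yields
\[
Z\leq\E(\zeta,\chi^2\zeta)+C\norm\zeta_{L^1(S)}\leq|\E(w_1,\chi^2\zeta)|+CU^{-\gamma}.
\]
Split the integral defining $\E(w_1,\chi^2\zeta)$ at $|x-y|=\eta$, where now $\eta=U^{-\gamma/2}$. For $|x-y|<\eta$, use the Cauchy--Schwarz inequality, the Lipschitz bound for $w_1$, and $\E(\chi^2\zeta,\chi^2\zeta)\leq CZ$. For $|x-y|\geq\eta$, use that $w_1$ is bounded. This gives
\[
|\E(w_1,\chi^2\zeta)|\leq C\mu^{1-m}\eta^{1-s}Z^{1/2}+C\eta^{-2s}U^{-\gamma}.
\]
Hence $Z\leq C\mu^{2-2m}U^{-(1-s)\gamma}$. As $[w-\overline w]^2\leq CZ$, the proof is complete.
\end{proof}

\section{Monotonicity and localized potentials}\label{Sec 3}

\subsection{Monotonicity relations}
We compare two equations after shifting the unknown by a function $d$. The shift will be needed because the coefficient $q_{m-1}$ contributes, to leading order, a term that is linear in $f$ and hence invisible to finite differences.

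Let $d\in C_c^3(\Omega)$, and let $\wt\sigma$ be bounded by $A$ in $C^2(\R^{2n})$. Then
\begin{equation}\label{Ld}
\norm{L_{\wt\sigma}d}_{W^{1,\infty}}\leq C\norm d_{C^3}.
\end{equation}
Indeed, $L_{\wt\sigma}d(x)$ is the integral over $y\in\R^n$ of $\frac12c_{n,s}|y|^{-n-2s}$ times
\[
\big(2d(x)-d(x+y)-d(x-y)\big)\wt\sigma(x,x+y)+\big(d(x)-d(x-y)\big)\big(\wt\sigma(x,x-y)-\wt\sigma(x,x+y)\big).
\]
This expression and its gradient in $x$ are bounded by $C\norm d_{C^3}\min\{1,|y|^2\}$.

Define functions $e_0,\dots,e_m$ on $\Omega$ by the polynomial identity
\begin{equation}\label{e}
e(x,t):=\wt a(x,t+d(x))-a(x,t)+L_{\wt\sigma}d(x)=\sum_{j=0}^me_j(x)t^j .
\end{equation}
For $v\in H\cap L^\infty$ set
\[
\Phi(v)=\frac12(\wt\E-\E)(v,v)+\sum_{j=0}^m\frac1{j+1}\int e_jv^{j+1}.
\]

\begin{prop}[Monotonicity relations]\label{Prop: monotonicity}
There is a constant $C$, depending also on an upper bound for $\norm d_{C^3}$, such that for all $f\in X_+$,
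\[
\Phi(\wt v_f-d)-C\leq J(f)-\wt J(f)+\int g_fd\leq\Phi(v_f)+C .
\]
\end{prop}

\begin{proof}
Let $v\in H\cap L^\infty$ with $v\geq-\norm d_\infty$. Replacing $F(x,|v|)$ by $F(x,v)$, and $\wt F(x,|v+d|)$ by $\wt F(x,v+d)$, causes errors that are bounded independently of $v$. Next,
\[
\wt F(x,v+d)-F(x,v)=\wt F(x,d)+\int_0^v\big(\wt a(x,t+d)-a(x,t)\big)\,dt,
\]
and $\wt\E(d,v)=\int vL_{\wt\sigma}d$. Expanding $\wt\E(v+d,v+d)$, we find
\[
\wt I_f(v+d)-I_f(v)=\int g_fd-\Phi(v)+O(1),
\]
uniformly in $f$ and $v$. For $v=v_f$ the left-hand side is at most $\wt J(f)-J(f)$. For $v=\wt v_f-d$ it is at least $\wt J(f)-J(f)$. These are the two inequalities.
\end{proof}

\subsection{Localized potentials}
We now construct the space $X$. We abbreviate $g_{f_*}$, $g_{f_z}$ and $g_{f_{z,z'}}$ by $g_*$, $g_z$ and $g_{z,z'}$.

\begin{lem}[Exterior data with prescribed zeros]\label{Lem: probes}
There is $\varphi\in C_c^\infty(W)$ such that $X=\operatorname{span}\{\p^\alpha\varphi:|\alpha|\leq4\}$ contains elements $f_*$, $f_z$, $f_{z,z'}$ of norm at most $C$ with
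\[
g_*(x)\asymp1,\qquad g_z(x)\asymp|x-z|^2,\qquad g_{z,z'}(x)\asymp|x-z|^2|x-z'|^2,
\]
uniformly for $x\in\Omega$ and $z,z'\in\overline\Omega$.
\end{lem}

\begin{proof}
We may assume $0\in W$. Let $\xi(x)=x/|x|^2$. This map is a diffeomorphism near $\overline\Omega$, and $|\xi(x)-\xi(z)|=|x-z|/(|x||z|)$. Let $\mathcal P$ be the space of polynomials of degree at most $4$. Differentiating
\[
|x+y|^{-n-2s}=|x|^{-n-2s}\big(1+2\xi(x)\cdot y+|\xi(x)|^2|y|^2\big)^{-n/2-s}
\]
at $y=0$, we see that for each $p\in\mathcal P$ there is $P\in\mathcal P$ with
\[
p(\p)|x|^{-n-2s}=|x|^{-n-2s}P(\xi(x)),\qquad x\neq0 .
\]
The linear map $p\mapsto P$ preserves the degree of homogeneity. We claim that it is injective, and hence bijective. Away from the origin, $|x|^{-n-2s}$ is a nonzero multiple of the inverse Fourier transform of $|\cdot|^{2s}$. If $p$ is homogeneous of degree $j$ and $P=0$, then $p\,|\cdot|^{2s}$ is the Fourier transform of a distribution supported at the origin, so it is a polynomial. Since $t^j|t|^{2s}$ is not a polynomial on $\R$, restriction to lines through the origin gives $p=0$.

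Let $\varphi$ be a standard mollifier supported in $B(0,\eta)$, and let $f_P=p(\p)\varphi$. For small $\eta$,
\[
g_{f_P}(x)=c_{n,s}|x|^{-n-2s}(P+EP)(\xi(x)),\qquad x\in\Omega .
\]
Here, after a cutoff outside a fixed neighborhood of $\xi(\overline\Omega)$, the error $E:\mathcal P\to C^4_c(\R^n)$ is a linear map of norm at most $C\eta$.

Let $\zeta_1,\dots,\zeta_j$ be the empty list, or $\xi(z),\xi(z)$, or $\xi(z),\xi(z),\xi(z'),\xi(z')$. In each case $P_0(\xi)=\prod_{i\leq j}|\xi-\zeta_i|$ belongs to a bounded subset of $\mathcal P$. For $u\in C_c^4(\R^n)$, apply the formula
\[
u(\xi)=u(\zeta)+(\xi-\zeta)\cdot\int_0^1\nabla u(\zeta+t(\xi-\zeta))\,dt
\]
with $\zeta=\zeta_1$. Then apply it to each component of the integral with $\zeta=\zeta_2$, and so on. This produces a polynomial $\Pi u\in\mathcal P$, linear in $u$, with
\[
\norm{\Pi u}\leq C\norm u_{C^4},\qquad|u-\Pi u|\leq C\norm u_{C^4}P_0 .
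\]
For the empty list we take $\Pi=0$. If $\eta$ is small, the equation $P+\Pi EP=P_0$ has a solution $P\in\mathcal P$ with $\norm P\leq C$. Consequently,
\[
|P+EP-P_0|=|EP-\Pi EP|\leq C\eta P_0\leq\tfrac12P_0 .
\]
We fix such an $\eta$. The three choices of $P_0$ give the required data $f_P$.
\end{proof}

From now on, $\B=\{f\in X_+:\norm f\leq C_0\}$. We take $C_0$ so large that $\B$ contains $f_z+tf_*$ and $f_{z,z'}+tf_{z'}+t'f_z$ for all $0\leq t,t'\leq k+1$. We write $(\beta)_j=\beta(\beta-1)\cdots(\beta-j+1)$.

\begin{lem}[Localized potentials]\label{Lem: localized}
Let $\beta\in\{1/m,\dots,(m+1)/m\}\setminus\{1\}$, $z\in\overline\Omega$ and $0<r\leq1$. Then
\[
D_{z,r}\big[f\mapsto g_f(x)^\beta\big]=b_{z,r}\,\psi_{z,r}(x),
\]
where $b_{z,r}$ is a number with $|b_{z,r}|\geq cr^{n+3}$, and
\[
\int\psi_{z,r}=1,\qquad0\leq\psi_{z,r}(x)\leq Cr^{-n}\Big(1+\frac{|x-z|}r\Big)^{-n-2}.
\]
In particular, $\int|x-z|\psi_{z,r}\leq Cr$, and every $u\in W^{1,\infty}(\Omega)$ satisfies
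\begin{equation}\label{one point}
|u(z)|\leq Cr\norm{\nabla u}_\infty+Cr^{-n-3}\Big|D_{z,r}\Big[f\mapsto\int ug_f^\beta\Big]\Big| .
\end{equation}
\end{lem}

\begin{proof}
The finite difference equals
\[
(\beta)_k\,g_*^k\int_{[0,r^2]^k}\big(g_z+(r^2+t_1+\dots+t_k)g_*\big)^{\beta-k}\,dt .
\]
Since $\beta$ is not an integer, $(\beta)_k\neq0$. This function therefore has a constant sign, and its absolute value is comparable to $r^{2\beta}(1+|x-z|^2/r^2)^{\beta-k}$. As $\beta\leq3/2$, we have $2(k-\beta)\geq n+2$. Its integral $b_{z,r}$ over $\Omega$ thus satisfies $|b_{z,r}|\asymp r^{n+2\beta}\geq r^{n+3}$. All assertions follow.
\end{proof}

The next lemma localizes at two points simultaneously.

\begin{lem}[Localization at two points]\label{Lem: two points}
Let $b$ be symmetric and vanish outside $\Omega'\times\Omega'$, and let $\rho\geq c$. Suppose that $\norm b_{W^{1,\infty}(\R^{2n})}$, $\norm\rho_{W^{1,\infty}(\Omega)}$ and $\norm V_{L^\infty(\Omega)}$ are at most $C$. With $w_0=\rho g_f^{1/m}$, set
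\[
Q(f)=\iint b(x,y)\frac{(w_0(x)-w_0(y))^2}{|x-y|^{n+2s}}\,dx\,dy+\int Vw_0^2 .
\]
Assume that there are $0<\delta\leq1$ and a linear functional $\mathcal L$ on $X$ such that
\[
|Q(f)-\mathcal L(f)|\leq\delta\mu^{-2m}\qquad\text{whenever }f\in\B,\ 0<\mu\leq1,\ g_f\geq\mu\text{ in }\Omega .
\]
Then $\norm b_\infty\leq C\delta^\theta$ for some $\theta>0$ independent of $\delta$ and $\mathcal L$.
\end{lem}

\begin{proof}
Let $z,z'\in\Omega$, $\tau=|z-z'|>0$ and $0<r\leq\min\{1,\tau/2\}$. In this proof, $\lesssim$ denotes an inequality up to a factor $C\tau^{-K}$, with $K$ independent of $z,z',r,\delta$. For $t,t'\in[r^2,(k+1)r^2]$, take $f=f_{z,z'}+tf_{z'}+t'f_z$ and $G=g_f$. Put
\[
\omega=|x-z|^2+r^2,\qquad\omega'=|x-z'|^2+r^2,\qquad\beta=1/m,\qquad\nu=2k-2\beta-n .
\]
Since $\max\{|x-z|,|x-z'|\}\geq\tau/2\geq r$, Lemma \ref{Lem: probes} gives $G\asymp\omega\omega'$. In particular, $G\geq cr^2\tau^2$. For $0\leq i,i'\leq k$,
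\begin{equation}\label{derivatives}
w^{i,i'}:=\p_t^i\p_{t'}^{i'}w_0=(\beta)_{i+i'}\,\rho G^\beta\Big(\frac{g_{z'}}G\Big)^i\Big(\frac{g_z}G\Big)^{i'},\qquad|w^{i,i'}|\leq C\omega^{\beta-i}(\omega')^{\beta-i'}.
\end{equation}
We estimate $\p_t^k\p_{t'}^kQ$ by the Leibniz rule. Note that $k=n+4$ and $\beta\leq1/2$ imply $\nu>2$ and $2\nu-1\geq2k+4$.

\vspace{2mm}
\noindent\emph{Step 1. The region $|x-y|\leq\tau/2$.}
\vspace{2mm}

Here either both $x$ and $y$ are at distance at least $\tau/4$ from $z'$, or both are at distance at least $\tau/4$ from $z$. By symmetry, consider the first case. At $x$ and at $y$ we have $G\gtrsim r^2$ and
\[
\rho G^\beta\lesssim1,\qquad g_{z'}/G\lesssim r^{-2},\qquad g_z/G\lesssim1 .
\]
The functions $\rho,G,g_z,g_{z'}$ are uniformly Lipschitz. Hence the increment between $x$ and $y$ of each of these three factors is $\lesssim r^{-2}|x-y|$ times its displayed bound. It follows that $|w^{i,i'}(x)-w^{i,i'}(y)|\lesssim r^{-2i-2}|x-y|$, and so
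\[
\big|\p_t^k\p_{t'}^k(w_0(x)-w_0(y))^2\big|\lesssim r^{-2k-4}|x-y|^2 .
\]
The contribution of this region is $\lesssim r^{-2k-4}\leq r^{1-2\nu}$.

\vspace{2mm}
\noindent\emph{Step 2. The remaining terms.}
\vspace{2mm}

Let $b_1(x,y)$ equal $b(x,y)|x-y|^{-n-2s}$ for $|x-y|>\tau/2$, and zero otherwise. Then
\begin{equation}\label{b1}
|b_1|\lesssim1,\qquad|b_1(x,y)-b_1(z,z')|\lesssim|x-z|+|y-z'| .
\end{equation}
Since $\max\{\omega,\omega'\}\gtrsim1$, \eqref{derivatives} gives $|\p_t^k\p_{t'}^kw_0^2|\lesssim r^{-2k}$. The term with $V$, and the terms $w_0(x)^2$ and $w_0(y)^2$, therefore contribute $\lesssim r^{1-2\nu}$. We are left with
\[
-2\sum_{i,i'=0}^k\binom ki\binom k{i'}\iint b_1(x,y)\,w^{i,i'}(x)\,w^{k-i,k-i'}(y)\,dx\,dy .
\]
By \eqref{derivatives}, $\norm{w^{i,i'}}_{L^1}\lesssim\int(\omega^{\beta-i}+(\omega')^{\beta-i'})$. This is always $\lesssim r^{-\nu}$, and it is $\lesssim r^{2-\nu}$ if $i,i'<k$. So every term with $(i,i')\neq(k,0),(0,k)$ is $\lesssim r^{2-2\nu}$.

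The functions $w^{k,0}$ and $w^{0,k}$ have the same constant sign. On $\Omega\cap B(z,r)$ we have $|w^{k,0}|\asymp\tau^{2\beta}r^{2\beta-2k}$. Thus
\[
\int|w^{k,0}|\gtrsim r^{-\nu},\qquad\int|x-z|\,|w^{k,0}|\leq Cr^{1-\nu},
\]
and likewise for $w^{0,k}$ and $z'$. Using \eqref{b1} and the symmetry of $b$, we conclude that
\[
\big|\p_t^k\p_{t'}^kQ+4b(z,z')\tau^{-n-2s}\mathcal M\big|\lesssim r^{1-2\nu},\qquad\mathcal M:=\int w^{k,0}\int w^{0,k}\gtrsim r^{-2\nu}.
\]

\vspace{2mm}
\noindent\emph{Step 3. Conclusion.}
\vspace{2mm}

Take the $k$-th difference of $Q$ in $t$ and in $t'$, with step $r^2$ and starting from $t=t'=r^2$. It equals $r^{4k}$ times an average of $\p_t^k\p_{t'}^kQ$. The same difference annihilates $\mathcal L$, so by assumption it is $\lesssim\delta r^{-4m}$. Hence, for some $K\geq1$,
\[
|b(z,z')|\leq C\tau^{-K}(r+\delta r^{-K}).
\]
Let $0<\tau_0<\min\{1,\dist(\Omega',\p\Omega)\}$. Every point of $\Omega'\times\Omega'$ lies within $2\tau_0$ of a pair $(z,z')\in\Omega\times\Omega$ with $|z-z'|\geq\tau_0$. Taking $r=\tau_0^{K+1}/2$ and using that $b$ is Lipschitz, we obtain
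\[
\norm b_\infty\leq C\big(\tau_0+\delta\tau_0^{-K(K+2)}\big).
\]
It remains to choose $\tau_0=c\delta^{1/(K+1)^2}$.
\end{proof}

\begin{rmk}\label{Rmk: kernels}
Fix $X$, and let $B\Subset W$ be a ball containing $\supp\varphi$. Suppose that, outside $\Omega\times\Omega$, the coefficient $\sigma$ equals a known function $\sigma_0$ instead of $1$. Suppose also that $\sigma_0(\cdot,y)-1$ is sufficiently small in $C^4$ near $\overline\Omega$, uniformly for $y\in B$. Insert $\sigma_0$ in the definition of $g_f$, and use $L_\sigma$ in the definitions of $\Lambda$ and $N$. This changes the map $E$ in Lemma \ref{Lem: probes} only slightly. That lemma, and the proofs of Theorems \ref{Thm: reconstruction} and \ref{Thm: Holder}, remain valid.

By the Weierstrass theorem, one can choose a smooth $\sigma_0$ of this kind for which $\sigma_0(x,y)|x-y|^{-n-2s}$ is a polynomial on $\Omega\times B$. The functions $g_f$, $f\in C_c^\infty(B)$, then span a finite-dimensional space. For such a kernel, unique continuation from $B$ and Runge approximation from $B$ both fail. The DN map on $B$ of the linear equation $L_\sigma u+q_1u=0$ is determined by finitely many numbers that depend continuously on $q_1$, so it does not determine $q_1$.
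\end{rmk}

\section{Converse monotonicity and H\"older stability}\label{Sec 4}

\subsection{The reconstruction formula}

\begin{proof}[Proof of Theorem \ref{Thm: reconstruction}]
By \eqref{rescaled N} and Lemma \ref{Lem: limit}(a), $U^{-m-1}N(U^mf)\to\int\rho g_f^{1+1/m}$ for every $f\in\B$. Lemma \ref{Lem: localized} with $\beta=1+1/m$ shows that the denominator in \eqref{test} is nonzero and that
\[
T_{z,r}=\int\rho\,\psi_{z,r}.
\]
The bounds on $\psi_{z,r}$ imply that $T_{z,r}\to\rho(z)$ as $r\to0$ at every Lebesgue point of $\rho=q_m^{-1/m}$. This is the reconstruction formula. If $q_m\geq\wt q_m$, then $T_{z,r}\leq\wt T_{z,r}$ because $\psi_{z,r}\geq0$. The converse follows by letting $r\to0$.
\end{proof}

\subsection{H\"older stability for all coefficients}

\begin{proof}[Proof of Theorem \ref{Thm: Holder}]
Let $\delta>0$ be any number with $\delta\geq\eps_\lambda+\lambda^{-1}$. We call a quantity \emph{small} if it is at most $C\delta^\theta$, with $C,\theta>0$ depending only on the a priori data. We have to show that $\sigma-\wt\sigma$ and all $q_j-\wt q_j$ are small in the supremum norm. By the a priori bounds, we may assume that $\delta$ and the finitely many small quantities below are at most $1$.

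For all $f\in\B$ and $U\geq1$,
\begin{equation}\label{data}
|(N-\wt N)(U^mf)|+|(J-\wt J)(U^mf)|\leq C\delta U^{2m+1}.
\end{equation}
If $\norm{U^mf}\leq\lambda$, this follows from the definition of $\eps_\lambda$ and \eqref{N and J}. Otherwise $\delta\geq cU^{-m}$, and each of the four terms is at most $CU^{m+1}$ by \eqref{N and J} and \eqref{rescaled N}.

\vspace{2mm}
\noindent\emph{Step 1. The leading coefficient.}
\vspace{2mm}

By \eqref{rescaled N}, Lemma \ref{Lem: limit}(b) and \eqref{data},
\[
\Big|\int(\rho-\wt\rho)g_f^{1+1/m}\Big|\leq C(\delta U^m+U^{-\gamma}),\qquad f\in\B .
\]
For $U=\delta^{-1/(m+1)}$ the right-hand side is small. We apply \eqref{one point} with $r$ a suitable power of $\delta$, and find that $\norm{\rho-\wt\rho}_\infty$ is small. By \eqref{interpolation}, $\norm{\rho-\wt\rho}_{W^{1,\infty}}$ is small too.

\vspace{2mm}
\noindent\emph{Step 2. The shift.}
\vspace{2mm}

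Define
\[
d=\frac1m\Big(\frac{q_{m-1}}{q_m}-\frac{\wt q_{m-1}}{\wt q_m}\Big).
\]
This function is supported in $\overline{\Omega'}$ and bounded in $C^3$. By \eqref{Ld}, the functions $e_j$ in \eqref{e} are bounded in $W^{1,\infty}(\Omega)$. By Step 1,
\[
e_m=\wt q_m-q_m\qquad\text{and}\qquad e_{m-1}=q_{m-1}\Big(\frac{\wt q_m}{q_m}-1\Big)
\]
are small. We decompose $\Phi(Uv)=\sum_{j=0}^mU^{j+1}\Phi_j(v)$, where
\[
\Phi_j(v)=\frac1{j+1}\int e_jv^{j+1}\quad(j\neq1),\qquad\Phi_1(v)=\frac12\int e_1v^2+\frac12(\wt\E-\E)(v,v).
\]
Set $\norm{\Phi_j}=\norm{e_j}_\infty$ for $j\neq1$, and $\norm{\Phi_1}=\norm{e_1}_\infty+\norm{\sigma-\wt\sigma}_\infty$. We prove by descending induction that every $\norm{\Phi_j}$ is small. This is already known for $j=m$, and also for $j=m-1$ when $m\geq3$.

\vspace{2mm}
\noindent\emph{Step 3. Extraction of $\Phi_j$.}
\vspace{2mm}

Suppose that $\norm{\Phi_i}$ is small for all $i>j$. Let $\delta_1$ be a small quantity that dominates these norms, as well as $\delta$ and $\norm{\rho-\wt\rho}_{W^{1,\infty}}$. Let $f\in\B$ with $g_f\geq\mu$, where $0<\mu\leq1$. Let $\widehat w$ be either of the functions
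\[
U^{-1}v_{U^mf}=w,\qquad U^{-1}(\wt v_{U^mf}-d)=\wt w-d/U .
\]
We apply Lemma \ref{Lem: limit} to both equations, and note that $\norm{w_0-\wt w_0}_{W^{1,\infty}}\leq C\mu^{1-m}\delta_1$. This gives $\norm{\widehat w}_\infty\leq C$ and
\[
[\widehat w]+[w_0]\leq C\mu^{1-m},\qquad\norm{\widehat w-w_0}_{L^2}+[\widehat w-w_0]\leq C\mu^{1-m}(U^{-\gamma_1}+\delta_1).
\]
Since $\sigma-\wt\sigma$ vanishes outside $\Omega'\times\Omega'$, we obtain for every $i$
\[
|\Phi_i(\widehat w)|\leq C\mu^{-2m}\norm{\Phi_i},\qquad|\Phi_i(\widehat w)-\Phi_i(w_0)|\leq C\mu^{-2m}(U^{-\gamma_1}+\delta_1).
\]
Consequently,
\[
|\Phi(U\widehat w)-U^{j+1}\Phi_j(w_0)|\leq C\mu^{-2m}\big(\delta_1U^{m+1}+U^{j+1-\gamma_1}\big).
\]
Insert this on both sides of Proposition \ref{Prop: monotonicity} for the datum $U^mf$. Using \eqref{data} and dividing by $U^{j+1}$, we get
\[
\Big|\Phi_j(w_0)-U^{m-j-1}\int g_fd\Big|\leq C\mu^{-2m}\big(\delta_1U^{2m+1}+U^{-\gamma_1}\big).
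\]
Choose $U=\delta_1^{-1/(2m+2)}$, which does not depend on $f$ or $\mu$. We have found a linear functional $\mathcal L$ on $X$ and a small $\delta_2$ such that
\begin{equation}\label{extracted}
|\Phi_j(\rho g_f^{1/m})-\mathcal L(f)|\leq\delta_2\mu^{-2m}\qquad\text{whenever }f\in\B,\ g_f\geq\mu .
\end{equation}

\vspace{2mm}
\noindent\emph{Step 4. The induction step.}
\vspace{2mm}

First let $j\neq1$, so that $j\leq m-2$ in the cases that remain. Then
\[
\Phi_j(\rho g_f^{1/m})=\frac1{j+1}\int e_j\rho^{j+1}g_f^\beta,\qquad\beta=\frac{j+1}m\in(0,1).
\]
The operator $D_{z,r}$ annihilates $\mathcal L$, and it only involves data with $g_f\geq cr^2$. By \eqref{one point} and \eqref{extracted},
\[
\norm{e_j\rho^{j+1}}_\infty\leq C\big(r+\delta_2r^{-n-3-4m}\big).
\]
Optimizing in $r$ shows that $e_j$ is small.

Now let $j=1$. Lemma \ref{Lem: two points}, with $b=c_{n,s}(\wt\sigma-\sigma)/4$ and $V=e_1/2$, shows that $\sigma-\wt\sigma$ is small. If $m=2$, then $e_1$ is small by Step 2. If $m\geq3$, we use
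\[
|(\wt\E-\E)(w_0,w_0)|\leq C\mu^{-2m}\norm{\sigma-\wt\sigma}_\infty .
\]
Thus \eqref{extracted} holds with $\frac12\int e_1w_0^2$ in place of $\Phi_1(w_0)$ and with a new small $\delta_2$. The preceding argument with $\beta=2/m$ shows that $e_1$ is small. This completes the induction.

\vspace{2mm}
\noindent\emph{Step 5. The shift is small.}
\vspace{2mm}

We evaluate \eqref{e} at a point $t$ that depends on the sign of $d(x)$. Where $d\geq0$, the choice $t=0$ gives
\[
L_{\wt\sigma}d=e(x,0)-\wt a(x,d)\leq e(x,0).
\]
Where $d<0$, the choice $t=-d$ gives
\[
L_{\wt\sigma}d=e(x,-d)+a(x,-d)\geq e(x,-d).
\]
In both cases $d\,L_{\wt\sigma}d\leq C\sum_j\norm{e_j}_\infty$. Hence $\wt\E(d,d)$ is small, and so is $\norm d_{L^2}$. Since $d$ is uniformly Lipschitz, $\norm d_\infty^{n+2}\leq C\norm d_{L^2}^2$ is small as well. Finally, \eqref{e} gives $e_j=\wt q_j-q_j+O(|d|)$ for $1\leq j\leq m$. Therefore every $q_j-\wt q_j$ is small.
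\end{proof}

\section{Lipschitz stability with finitely many measurements}\label{Sec 5}

In this section we consider \eqref{model}, so that $\sigma=1$, $a(x,t)=qt^m$ and $\rho=q^{-1/m}$. For $A^{-1}\leq q,\wt q\leq A$, the norms $\norm{q-\wt q}_\infty$ and $\norm{\rho-\wt\rho}_\infty$ are comparable. The key point is that, for the difference of two measurements, the error in the large amplitude limit is proportional to $\norm{q-\wt q}_\infty$.

\begin{lem}\label{Lem: difference}
Let $A^{-1}\leq q,\wt q\leq A$ satisfy \eqref{BV}, and let $\psi_{z,r}$ be the localized potential for $\beta=1+1/m$. Then
\[
\Big|T^U_{z,r}-\wt T^U_{z,r}-\int(\rho-\wt\rho)\psi_{z,r}\Big|\leq CRr^{-n-3}U^{-\gamma}\norm{\rho-\wt\rho}_\infty .
\]
\end{lem}

\begin{proof}
Let $p=q-\wt q$ and $q^\tau=\wt q+\tau p$ for $0\leq\tau\leq1$. Fix $f\in\B$, and let $w_\tau$ be the solution of \eqref{rescaled} for $q^\tau$. The difference $\zeta=w_{\tau'}-w_\tau$ satisfies
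\[
U^{1-m}\E(\zeta,\phi)+\int q^\tau V\zeta\phi=-(\tau'-\tau)\int p\,w_{\tau'}^m\phi,\qquad V=\sum_{i=0}^{m-1}w_\tau^iw_{\tau'}^{m-1-i}.
\]
Take $\phi=\zeta$. Since $w_{\tau'}^m\leq C\sqrt V$, Young's inequality gives
\[
U^{1-m}\E(\zeta,\zeta)\leq C|\tau'-\tau|^2\norm p_\infty^2 .
\]
Thus $\tau\mapsto w_\tau$ is a Lipschitz curve in the Hilbert space $H$. It is differentiable a.e. and is the integral of its derivative $\dot w$, and $U^{1-m}\E(\dot w,\dot w)\leq C\norm p_\infty^2$.

Next take $\phi=w_\tau$, divide by $\tau'-\tau$, and let $\tau'\to\tau$. For a.e. $\tau$, we obtain
\[
U^{1-m}\E(\dot w,w_\tau)+m\int q^\tau w_\tau^m\dot w=-\int p\,w_\tau^{m+1}.
\]
Together with \eqref{rescaled} for $\phi=\dot w$, this yields
\[
\int G\dot w=\Big(1-\frac1m\Big)U^{1-m}\E(w_\tau,\dot w)-\frac1m\int p\,w_\tau^{m+1}.
\]
We apply Lemma \ref{Lem: limit}(b) to $q^\tau$, which also satisfies \eqref{BV}. The first term on the right is $O(RU^{-\gamma}\norm p_\infty)$. Up to an error of the same size, the second term equals
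\[
-\frac1m\int p\,(q^\tau)^{-1-1/m}G^{1+1/m}=\frac d{d\tau}\int(q^\tau)^{-1/m}G^{1+1/m}.
\]
Integrating in $\tau$ and using \eqref{rescaled N}, we arrive at
\[
\Big|U^{-m-1}(N-\wt N)(U^mf)-\int(\rho-\wt\rho)g_f^{1+1/m}\Big|\leq CRU^{-\gamma}\norm p_\infty .
\]
It remains to apply $D_{z,r}$ and Lemma \ref{Lem: localized}.
\end{proof}

In both of the following proofs we have $R\leq C/r$, and we choose
\begin{equation}\label{choice}
U=(C_1r^{-n-4})^{1/\gamma},\qquad\text{so that}\qquad U^m=C_1^{m/\gamma}r^{-\kappa}.
\end{equation}
For large $C_1\geq1$, the error in Lemma \ref{Lem: difference} is at most $\frac14\norm{\rho-\wt\rho}_\infty$. The data $f$ entering $T^U_{z,r}$ satisfy $\norm f\leq CU^m\leq Cr^{-\kappa}$. Since $r^{-n-3}\leq U$, \eqref{test} and Lemma \ref{Lem: localized} give
\begin{equation}\label{noise}
|T^U_{z,r}-\wt T^U_{z,r}|\leq Cr^{-n-3}U^{m-1}\max_f\frac{|(N-\wt N)(f)|}{\norm f^2}\leq Cr^{-\kappa}\max_f\frac{|(N-\wt N)(f)|}{\norm f^2},
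\end{equation}
where the maximum is over these $n+5$ data.

\begin{proof}[Proof of Theorem \ref{Thm: almost Lipschitz}]
We may assume that $\delta:=\norm{\rho-\wt\rho}_\infty>0$. Let $z\in\overline\Omega$ be a point where this maximum is attained. By \eqref{interpolation}, $\norm{\nabla(\rho-\wt\rho)}_\infty\leq C\delta^{1-1/\ell}$. Choose $r=c\delta^{1/\ell}\leq1$, with $c$ so small that
\[
\Big|\int(\rho-\wt\rho)\psi_{z,r}\Big|\geq\delta-Cr\delta^{1-1/\ell}\geq\frac34\delta .
\]
With $U$ as in \eqref{choice}, Lemma \ref{Lem: difference} gives $\delta\leq2|T^U_{z,r}-\wt T^U_{z,r}|$. The data in this test have norm at most $C\delta^{-\kappa/\ell}$. If this bound exceeds $\lambda$, then $\delta\leq C\lambda^{-\ell/\kappa}$. Otherwise \eqref{noise} gives $\delta\leq C\delta^{-\kappa/\ell}\eps_\lambda$, that is, $\delta\leq C\eps_\lambda^{\ell/(\ell+\kappa)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: finite}]
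Every $q\in\mathcal Q$ satisfies \eqref{BV} with $R=A^2/h$. Choose $r=ch$, with $c$ so small that
\[
\int_{\Omega\setminus B(z_i,h)}\psi_{z_i,r}\leq\frac{Cr}h\leq\frac18 .
\]
Then $\int(\rho-\wt\rho)\psi_{z_i,r}$ differs from the value of $\rho-\wt\rho$ on $Q_i$ by at most $\frac14\norm{\rho-\wt\rho}_\infty$. With $U$ as in \eqref{choice}, Lemma \ref{Lem: difference} gives
\begin{equation}\label{contraction}
\norm{\mathcal T(\rho)-\mathcal T(\wt\rho)-(\rho-\wt\rho)}_\infty\leq\frac12\norm{\rho-\wt\rho}_\infty
\end{equation}
for all $\rho,\wt\rho$ in the box. Hence $\norm{\rho-\wt\rho}_\infty\leq2\norm{\mathcal T(\rho)-\mathcal T(\wt\rho)}_\infty$, and the stability estimate follows from \eqref{noise}.

The projection $P$ is nonexpansive in the maximum norm and fixes $\rho$. By \eqref{contraction},
\[
\norm{\rho_{j+1}-\rho}_\infty\leq\frac12\norm{\rho_j-\rho}_\infty+\norm{Y-\mathcal T(\rho)}_\infty .
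\]
Iterating this inequality proves the last assertion.
\end{proof}

\appendix

\section{Instability for bounded amplitudes}\label{Appendix}

We follow the strategy of \cite{Man01,KRS21} and show that the data are described to high accuracy by few parameters. In our case the reason is their analytic dependence on $f$.

\begin{proof}[Proof of Theorem \ref{Thm: instability}]
Let $D=\dim X$, and consider potentials with $1/2\leq q\leq3/2$. For $0\leq V\in L^\infty(\Omega)$, the solution operator $((-\Delta)^s+V)^{-1}$ with zero exterior values is bounded on $L^\infty(\Omega)$, uniformly in $V$. To see this, let $\chi\in C_c^\infty(\R^n)$ with $0\leq\chi\leq1$ and $\chi=1$ near $\overline\Omega$. Then $(-\Delta)^s\chi\geq c>0$ in $\Omega$, and multiples of $\chi$ serve as barriers. The difference of two nonnegative solutions of \eqref{weak} solves an equation of this form. It follows that $\norm{v_f-v_{f_0}}_\infty\leq C\norm{f-f_0}$ for $f,f_0\in X_+$, and that $v_f\in L^\infty$ depends continuously on $q\in L^\infty$.

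Let $f_0\in X_+$ with $\norm{f_0}\leq\lambda$. Put $v_0=v_{f_0}$, so that $0\leq v_0\leq C\lambda^{1/m}$. For $f$ in the complexification of $X$, consider the equation
\[
\zeta=\big((-\Delta)^s+mqv_0^{m-1}\big)^{-1}\Big(g_{f-f_0}-q\big[(v_0+\zeta)^m-v_0^m-mv_0^{m-1}\zeta\big]\Big).
\]
On the ball $\norm\zeta_\infty\leq t\leq1$, the expression in square brackets has Lipschitz constant at most $C\lambda t$. Hence there are $c_1,c_2>0$ such that the right-hand side is a uniform contraction of the ball $\norm\zeta_\infty\leq c_1/\lambda$ whenever $\norm{f-f_0}<\varrho:=c_2/\lambda$. The fixed point is holomorphic in $f$ and continuous in $q$. For $f\in X_+$ it equals $v_f-v_0$, provided $c_2$ is small enough. Therefore $N(f)=\int g_f(v_0+\zeta)$ extends holomorphically to the ball $\norm{f-f_0}<\varrho$, where it is bounded by $C\lambda^2$. Its Taylor coefficients at $f_0$ are real and depend continuously on $q$.

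Cover $\{f\in X_+:\norm f\leq\lambda\}$ by at most $C\lambda^{2D}$ closed balls of radius $\varrho/2$. We take their centers in this set, and include the center $0$. For $j\geq1$, let $\Theta(q)\in\R^M$ collect the Taylor coefficients of $N$ of degree at most $j$ at all centers. Then $M\leq C\lambda^{2D}j^D$. If $\Theta(q)=\Theta(\wt q)$, the Schwarz lemma gives, for each center $f_0$,
\[
|(N-\wt N)(f)|\leq C\lambda^2\big(\norm{f-f_0}/\varrho\big)^{j+1}\qquad\text{for }\norm{f-f_0}\leq\varrho/2 .
\]
We use the center $0$ when $\norm f\leq\varrho/2$, and the bound $\norm f^{-2}\leq4\varrho^{-2}$ otherwise. This yields $\eps_\lambda\leq C\lambda^42^{-j}$. So there is $j\leq C\lambda\log(1/\epsilon)$ for which $\Theta(q)=\Theta(\wt q)$ implies $\eps_\lambda\leq\epsilon$. For this $j$,
\[
M\leq C\big(\lambda\log(1/\epsilon)\big)^{3D}.
\]

Take $M+1$ disjointly supported translates of a bump function of width $cM^{-1/n}$ in $\Omega$. Every $\phi$ in their span satisfies $\norm\phi_{C^\ell}\leq CM^{\ell/n}\norm\phi_\infty$. On the sphere $\norm\phi_\infty=cM^{-\ell/n}$ in this span, we thus have $\norm\phi_{C^\ell}\leq1/2$ if $c$ is small. By the Borsuk--Ulam theorem, this sphere contains a function $\phi$ with $\Theta(1+\phi)=\Theta(1-\phi)$. The potentials $q=1+\phi$ and $\wt q=1-\phi$ have the required properties.
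\end{proof}

\end{document}
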